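\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\od}{\overline{\delta}}
\newcommand{\ud}{\underline{\delta}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}
\title{Hausdorff and Box Dimension of All Bilinear Fractal Interpolants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Hausdorff dimension and the box dimension of the graph of every bilinear fractal interpolant. The knots are arbitrary, and the scaling factors may vanish or change sign. For non-collinear data the box dimension is obtained from the spectral radius of a transfer operator. The Hausdorff dimension has the same value, except in an explicit family where it equals one. We also find the box dimension of every generalized affine fractal interpolant with continuous coefficients of bounded variation.
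\end{abstract}
\end{frontmatter}

\section{Introduction}

A fractal interpolant passes through given data points and has free parameters that control its roughness. In the bilinear scheme of Barnsley and Massopust \cite{BM}, each knot $X_j$, $j=0,\dots,N$, carries a scaling factor $s_j\in(-1,1)$, and the scaling varies linearly between the knots. To use the scheme as a model for rough data, one wants to know how the dimension of the graph depends on these parameters. The main theorem of \cite{BM} gives the box dimension when the knots are equally spaced, all $s_j\ge0$, and $s_0=s_N$.

Box dimension formulas go back to \cite{HM,BEHM} for constant scaling, and to Bedford \cite{Bed} for smooth scaling functions without zeros. Jiang and Ruan \cite{JR1,JR2} allow zeros and, in \cite{JR2}, coefficients of bounded variation. Their formula \cite[Theorem 2.2]{JR2} requires equally spaced knots, finitely many zeros, a condition that limits common zeros, and the equality of two limits $\rho_*\le\rho^*$ of spectral radii. They verify this equality when there are no zeros, or when the moduli of the scaling functions have constant sum.

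For the Hausdorff dimension, affine interpolants are treated in \cite{BHR,BRS}, Weierstrass-type functions in \cite{RS}, and certain interpolation surfaces with non-vanishing scaling in \cite{Mal}. The closest work is that of Li, Pan, Tong and Xu \cite{LPTX}. They prove that the Hausdorff and box dimensions agree for a strongly separated planar iterated function system (IFS) of $C^{1+\alpha}$ diffeomorphisms which is uniformly non-conformal and weakly irreducible. A bilinear IFS is not strongly separated and need not be uniformly non-conformal. If some $s_j$ vanishes, or two of them have opposite signs, it does not consist of diffeomorphisms.

Theorem \ref{thm:bilinear} gives both dimensions for all bilinear interpolants, with no condition on the knots, the data or the scaling factors. For non-collinear data the box dimension is the number $D$ of Proposition \ref{prop:D}. The Hausdorff dimension is also $D$, unless the data satisfy the linear relations \eqref{exc}, in which case it is $1$. These relations can hold only if two consecutive $s_j$ vanish. The two dimensions can differ even under the hypotheses of \cite{BM}.

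We derive this from results on general interpolants. Theorem \ref{thm:box} gives the box dimension for all continuous coefficients of bounded variation, and thus removes the four conditions of \cite{JR2} listed above. Theorems \ref{thm:smooth} and \ref{thm:poly} describe how the Hausdorff dimension can be smaller when the coefficients are smooth or polynomial and zeros are allowed. The proofs use only classical facts from ergodic theory and measure theory. One intermediate result, Theorem \ref{thm:core}, is essentially a case of \cite[Theorem C]{LPTX}, and we give a short proof of it that needs no additive combinatorics.

\section{General fractal interpolants}

Let $I:=[0,1]$, $N\ge2$ and $0=X_0<\dots<X_N=1$. For $n=1,\dots,N$ put $a_n:=X_n-X_{n-1}$ and $l_n(x):=X_{n-1}+a_nx$. Let $S_n,q_n:I\to\R$ be continuous functions of bounded variation with $s:=\max_n\|S_n\|<1$, where $\|\cdot\|$ is the supremum norm. Put
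\[
w_n(x,y):=(l_n(x),\,S_n(x)y+q_n(x)).
\]

\begin{definition}
A continuous $f:I\to\R$ is a \textbf{fractal interpolant} with \textbf{coefficients} $S_n,q_n$ if $f\circ l_n=S_nf+q_n$ for all $n$. Its graph is denoted by $\Gamma$.
\end{definition}

If $w_n$ takes $(0,Y_0)$ to $(X_{n-1},Y_{n-1})$ and $(1,Y_N)$ to $(X_n,Y_n)$ for every $n$, then there is exactly one such $f$, and $f(X_j)=Y_j$; see \cite{Bar}. We always have $1\le\dim_H\Gamma\le\underline{\dim}_B\Gamma$.

For a word $u=n_1\cdots n_k$ of length $|u|=k$, write
\[
w_u(x,y):=w_{n_1}\circ\dots\circ w_{n_k}(x,y)=:(l_u(x),\,S_u(x)y+q_u(x)).
\]
The interval $I_u:=l_u(I)$ has length $a_u:=a_{n_1}\cdots a_{n_k}$, and
\begin{equation}\label{words}
S_{uv}=(S_u\circ l_v)\,S_v,\qquad f\circ l_u=S_uf+q_u .
\end{equation}
Consequently, for $x,x'\in I$,
\begin{multline}\label{incr}
\big|f(l_ux)-f(l_ux')-S_u(x)(f(x)-f(x'))\big|\\
\le\|f\|\,|S_u(x)-S_u(x')|+|q_u(x)-q_u(x')|.
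\end{multline}
We write $\osc(f,J)$ and $\Var(f,J)$ for the oscillation and the total variation of $f$ on $J$. The letters $c$ and $C$ denote constants whose values may change.

\begin{definition}
A set $\cW$ of words is a \textbf{language} if it contains all subwords of its elements, and every $u\in\cW$ has an extension $un\in\cW$. Its \textbf{critical exponent} is
\[
D(\cW):=\inf\Big\{t\ge1:\sum_kZ_k(t)<\infty\Big\},\qquad
Z_k(t):=\sum_{u\in\cW,\ |u|=k}a_u^{t-1}\|S_u\|.
\]
The critical exponent of the language of all words is denoted by $D$.
\end{definition}

Since $\sum_na_n\|S_n\|<1$, we have $1\le D<2$. The next lemma shows that the zeros of the $S_n$ can be avoided at an arbitrarily small cost. The construction is modelled on Katok's horseshoes \cite{Kat}.

\begin{lemma}\label{lem:horse}
Let $\cW$ be a language and let $1<t<D(\cW)$. There are an interval $J=I_v$ with $v\in\cW$, numbers $0<a<\lambda<1$, and a set $U$ of $M\ge3$ words of equal length, such that
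\begin{itemize}
\item[(i)] the intervals $I_u$, $u\in U$, are pairwise disjoint subsets of $J$;
\item[(ii)] $a_u=a$ and $\min_J|S_u|\ge\lambda$ for all $u\in U$;
\item[(iii)] $(M-1)\lambda a^{t-1}>1$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $t'\in(t,D(\cW))$. By \eqref{words} the sequence $Z_k(t')$ is submultiplicative. It is not summable, so $Z_k(t')\ge1$ for all $k$. Let $\Sigma$ be the one-sided subshift whose words are those of $\cW$. Let $x(\xi)\in I$ be the point with address $\xi=\xi_1\xi_2\cdots$, and put
\[
\phi(\xi):=(t'-1)\log a_{\xi_1}+\log|S_{\xi_1}(x(\xi_2\xi_3\cdots))|\in[-\infty,0).
\]
The function $\phi_m:=\max\{\phi,-m\}$ is continuous on the full shift, so its Birkhoff sums of length $k$ vary by $o(k)$ on cylinders of length $k$. Since $Z_k(t')\ge1$, its pressure on $\Sigma$ is nonnegative.

By the variational principle and the upper semicontinuity of entropy \cite{Wal}, the invariant probability measures $\mu$ on $\Sigma$ with $h(\mu)+\int\phi_m\,d\mu\ge0$ form a nonempty compact set. These sets decrease with $m$. A measure in their intersection satisfies $h(\mu)+\int\phi\,d\mu\ge0$, and so does one of its ergodic components. We thus have an ergodic $\mu$ with entropy
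\begin{equation}\label{ent}
h\ge\chi_1+(t'-1)\chi_2>0,
\end{equation}
where $\chi_1:=-\int\log|S_{\xi_1}(x(\xi_2\xi_3\cdots))|\,d\mu<\infty$ and $\chi_2:=-\int\log a_{\xi_1}d\mu$.

Extend $\mu$ to two-sided sequences. For $j\ge0$ put
\[
u_j:=\xi_{1-j}\cdots\xi_0,\qquad b_j:=\big|S_{\xi_{-j}}\big(l_{u_j}(x(\xi_1\xi_2\cdots))\big)\big|,
\]
where $u_0$ is the empty word. By the theorems of Birkhoff and Shannon--McMillan--Breiman, almost surely all $b_j$ are positive and
\begin{equation}\label{typ}
\tfrac1k\log(b_0\cdots b_{k-1})\to-\chi_1,\quad
\tfrac1k\log a_{u_k}\to-\chi_2,\quad
\tfrac1k\log\mu[u_k]\to-h.
\end{equation}
In particular $j^{-1}\log b_j\to0$.

Because the $S_n$ have bounded variation, at most $Ce^{jh/3}$ words $u$ of length $j$ satisfy $\max_n\osc(S_n,I_u)>e^{-jh/3}$. Those among them with $\mu[u]\le e^{-2jh/3}$ have total measure at most $Ce^{-jh/3}$. By the Borel--Cantelli lemma and \eqref{typ}, almost surely $\osc(S_{\xi_{-j}},I_{u_j})\le e^{-jh/3}$ for large $j$. Hence $\sum_j\osc(S_{\xi_{-j}},I_{u_j})/b_j<\infty$. By continuity and dominated convergence, almost surely there is $m$ such that $v:=\xi_1\cdots\xi_m$ satisfies $\sum_j\osc(S_{\xi_{-j}},I_{u_jv})/b_j\le\frac12$. Then
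\[
\min_{I_v}|S_{u_k}|\ge\tfrac12\,b_0\cdots b_{k-1}\qquad\text{for all }k.
\]

Let $\eps>0$. There are therefore a word $v\in\cW$ with $\mu[v]>0$, an integer $k_0$, and a set $G$ of positive measure on which, for all $k\ge k_0$,
\begin{equation}\label{good}
\min_{I_v}|S_{u_k}|\ge e^{-k(\chi_1+\eps)},\quad a_{u_k}\ge e^{-k(\chi_2+\eps)},\quad\mu[u_k]\le e^{-k(h-\eps)}.
\end{equation}
By ergodicity, for infinitely many $k$ the set of $\xi\in G$ for which $u_k$ begins with $v$ has measure at least $\frac12\mu(G)\mu[v]$. For such $k$, at least $ce^{k(h-\eps)}$ words of length $k$ begin with $v$ and satisfy \eqref{good}. On these words $a_u$ takes at most $(k+1)^N$ values. Keep the words with the most frequent value $a$, order their intervals from left to right, and discard every second one.

The remaining set $U$ satisfies (i) and (ii) with $\lambda:=e^{-k(\chi_1+\eps)}$. By \eqref{ent},
\[
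M\lambda a^{t-1}\ge c\,(k+1)^{-N}e^{k((t'-t)\chi_2-(t+1)\eps)} .
\]
This exceeds $2$ for small $\eps$ and large $k$, which gives (iii) and $M\ge3$. Finally, $a<\lambda$ because $Ma\le1<M\lambda$.
\end{proof}

Define the transfer operator $\cL_t$ on $C(I)$ by
\[
\cL_t\varphi:=\sum_{n=1}^Na_n^{t-1}|S_n|\cdot(\varphi\circ l_n),
\]
and let $\rho(t)$ be its spectral radius.

\begin{proposition}\label{prop:D}
If $\rho(1)\le1$ then $D=1$. Otherwise $D$ is the unique solution of $\rho(D)=1$, which for equally spaced knots is $D=1+\log\rho(1)/\log N$.
\end{proposition}

\begin{proof}
We have $\rho(t)=\lim_k\|\cL_t^k1\|^{1/k}$ and $\cL_t^k1=\sum_{|u|=k}a_u^{t-1}|S_u|$. Thus $\rho(t)\le1$ for $t>D$. If $1<t<D$ and the words in Lemma \ref{lem:horse} have length $k$, then $\cL_t^{jk}1\ge(M\lambda a^{t-1})^j$ on $J$, so $\rho(t)>1$. It remains to note that $(\min a_n)^\eps\rho(t)\le\rho(t+\eps)\le(\max a_n)^\eps\rho(t)$ for $\eps>0$.
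\end{proof}

\section{Box dimension of general fractal interpolants}

Let $\cR$ be the set of words $u$ with $\Var(f,I_u)=\infty$. If $f$ has finite variation on $I_u$, then it has finite variation on $I_{uv}$ and, by \eqref{words}, on $I_{vu}$. Moreover $\Var(f,I_u)=\sum_n\Var(f,I_{un})$. Hence $\cR$ is a language, possibly empty.

A letter $n$ is called \textbf{active} if $S_n\not\equiv0$, and a word is active if all its letters are. We shall often assume:
\begin{equation}\tag{Z}
S_n\text{ has finitely many zeros for every active }n.
\end{equation}
Under (Z), $S_u$ has finitely many zeros if $u$ is active, and $S_u\equiv0$ otherwise.

\begin{theorem}\label{thm:box}
The box dimension of the graph of every fractal interpolant exists, and $\dim_B\Gamma=D(\cR)$.

If \textup{(Z)} holds and $f$ is not of bounded variation, then $\cR$ contains every active word and $\dim_B\Gamma=D$.
\end{theorem}

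\begin{proof}
Let $\cN_r$ be the least number of axis-parallel squares of side $r$ that cover $\Gamma$. The sums $Z_k$ refer to the language $\cR$. As in \cite{HM,BM,JR2}, we estimate oscillations recursively.

\smallskip\noindent\textbf{Upper bound.}
For $t\ge1$ put $O_k(t):=\sum_{|u|=k}a_u^{t-1}\osc(f,I_u)$. Write the words of length $m+k$ as $vu$ with $|v|=m$. If $v\notin\cR$, they contribute at most $\Var(f,I_v)$ to $O_{m+k}(t)$. If $v\in\cR$, we apply \eqref{incr}. This gives
\begin{equation}\label{rec}
O_{m+k}(t)\le Z_m(t)\,O_k(t)+C_m,
\end{equation}
with $C_m$ independent of $k$. If $t>D(\cR)$, then $Z_m(t)<1$ for some $m$, so $O_k(t)$ is bounded. Hence $\sum_ua_u^{t'-1}\osc(f,I_u)<\infty$ for $t'>t$, where the sum is over all words. Partition $I$ into intervals $I_u$ with $r\min_na_n<a_u\le r$. Summing over this partition,
\[
\cN_r\le\sum\big(1+r^{-1}\osc(f,I_u)\big)\le Cr^{-t'}.
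\]
Thus $\overline{\dim}_B\Gamma\le D(\cR)$.

\smallskip\noindent\textbf{Lower bound.}
We may assume $D(\cR)>1$. Let $1<t<D(\cR)$ and apply Lemma \ref{lem:horse} to $\cR$, so that $\Var(f,J)=\infty$. For $P=\{x_0<\dots<x_m\}\subset J$ put $V(P):=\sum_i|f(x_i)-f(x_{i-1})|$. Given a finite $P_0\subset J$, define $P_{k+1}:=\bigcup_{u\in U}l_u(P_k)$. By \eqref{incr},
\[
V(P_{k+1})\ge M\lambda V(P_k)-C,
\]
where $C$ does not depend on $k$ or $P_0$. Choose $P_0$ with $V(P_0)\ge1+C/(M\lambda-1)$. Then $V(P_k)\ge(M\lambda)^k$.

By Lemma \ref{lem:horse}(i), there is $c>0$ such that all gaps in $P_k$ exceed $r:=ca^k$. A square of side $r$ meets at most two of the vertical strips between consecutive points of $P_k$. Since $f$ is continuous, $\cN_r\ge V(P_k)/(2r)$. Therefore $\underline{\dim}_B\Gamma\ge1+\log(M\lambda)/\log(1/a)>t$.

\smallskip\noindent\textbf{The case (Z).}
Suppose that an active word $v$ is not in $\cR$. Then $f=(f\circ l_v-q_v)/S_v$ has finite variation on every $I_u$ that contains no zero of $S_v$. So $\cR$ has a bounded number of words of each length, and $Z_m(1)\le Cs^m<1$ for large $m$. By \eqref{rec} the sums $O_k(1)$ are bounded, which means that $f$ has bounded variation. Thus, if $f$ is not of bounded variation, $\cR$ contains every $u$ with $S_u\not\equiv0$, and $D(\cR)=D$.
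\end{proof}

\section{Regular subsystems and their projections}

From now on the coefficients are of class $C^2$. We call a function analytic if it is real analytic on a neighbourhood of $I$.

\begin{definition}
A \textbf{regular subsystem} consists of a nondegenerate closed interval $J\subset I$ and a finite set $U$ of at least two words, such that the intervals $l_i(J)$, $i\in U$, are pairwise disjoint subsets of $J$, and $\lambda_i:=\min_J|S_i|>a_i$ for all $i\in U$.
\end{definition}

We regard the elements of $U$ as new letters. The attractor $K$ of $(J;\,l_i,\ i\in U)$ is a Cantor set. Let $U^-$ be the compact space of left-infinite sequences over $U$, and put
\[
\ud:=\min_{i\in U}a_i,\qquad\od:=\max_{i\in U}a_i/\lambda_i<1 .
\]
Fix $\bar x\in J$. For $u\in U^k$, normalize the second coordinate of $w_u$ by setting
\[
\pi_u(x,y):=\frac{S_u(x)y+q_u(x)-f(l_u\bar x)}{S_u(\bar x)}=:A_u(x)y+B_u(x).
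\]

\begin{lemma}\label{lem:proj}
Let $\omega\in U^-$ and let $u\in U^k$ consist of its last $k$ letters. As $k\to\infty$, the functions $A_u$ and $B_u$ converge in $C^2(I)$, uniformly in $\omega$. The limits $A_\omega,B_\omega$ depend continuously on $\omega$, and $C^{-1}\le A_\omega\le C$ on $J$. They are analytic if the coefficients are analytic, and entire if the coefficients are polynomials. The functions $\pi_\omega(x,y):=A_\omega(x)y+B_\omega(x)$ satisfy
\begin{equation}\label{coc}
\pi_\omega\circ w_u=c_{\omega,u}\,\pi_{\omega u}+d_{\omega,u}\qquad\text{for all }\omega\in U^-,\ u\in U^k,
\end{equation}
with constants $c_{\omega,u}\neq0$ and $d_{\omega,u}$.
\end{lemma}

\begin{proof}
For $i\in U$ and $u\in U^k$, \eqref{words} gives $\pi_{iu}=P\pi_u+Q$, where
\begin{align*}
P(x)&=S_i(l_ux)/S_i(l_u\bar x),\\
Q(x)&=\big\{[S_i(l_ux)-S_i(l_u\bar x)]f(l_u\bar x)+q_i(l_ux)-q_i(l_u\bar x)\big\}/S_{iu}(\bar x).
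\end{align*}
In the Banach algebra $C^2(I)$, both $P-1$ and $Q$ have norm at most $Ca_u/|S_u(\bar x)|\le C\od^{\,k}$. This gives the uniform convergence and the continuity in $\omega$. On $J$ we also have $P\ge\lambda_i$, so the product $A_\omega$ is bounded below there.

A complex neighbourhood $\{\zeta:\operatorname{dist}(\zeta,I)<r\}$ is mapped into itself by each $l_n$. If the coefficients are holomorphic near its closure, the same estimates hold in its supremum norm. This applies to some $r$ for analytic coefficients, and to every $r$ for polynomials.

Finally, for $v\in U^m$ we have
\[
\pi_v\circ w_u=A_v(l_u\bar x)S_u(\bar x)\,\pi_{vu}+\pi_v(l_u\bar x,f(l_u\bar x)),
\]
and \eqref{coc} follows in the limit.
\end{proof}

For $x\in J$ put
\[
F_\omega(x):=\pi_\omega(x,f(x)),\qquad
\theta_\omega(x):=\frac{A_\omega'(x)f(x)+B_\omega'(x)}{A_\omega(x)}.
\]
The gradient of $\pi_\omega$ at $(x,f(x))$ is a multiple of $(\theta_\omega(x),1)$. Differentiating \eqref{coc} with respect to $y$ and $x$ gives
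\begin{align}
A_\omega(l_ux)S_u(x)&=c_{\omega,u}A_{\omega u}(x),\label{cocA}\\
a_u\theta_\omega(l_ux)&=S_u(x)\theta_{\omega u}(x)-S_u'(x)f(x)-q_u'(x).\label{coctheta}
\end{align}
The subsystem is called \textbf{degenerate} if, for every $x\in K$, the number $\theta_\omega(x)$ does not depend on $\omega$.

\begin{theorem}\label{thm:core}
If $(J,U)$ is a nondegenerate regular subsystem, $t>1$, and $\sum_{i\in U}\lambda_ia_i^{t-1}\ge1$, then $\dim_H\Gamma\ge t$.
\end{theorem}

Steps 1 and 3 of the proof follow the method of Ledrappier and Young \cite{LY}, in the form given by Feng and Hu \cite{FH}. The idea in Step 2 of comparing two projections at a small angle comes from Wu \cite{Wu} and \cite{LPTX}, where it is combined with Hochman's inverse theorem. We use instead the fact that a limit measure is a product in two different ways, which is in the spirit of the high entropy method \cite{EK}.

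\begin{proof}
Choose a probability vector with $0<p_i\le\lambda_ia_i^{t-1}$, and let $p_u$ be the corresponding product for $u\in U^k$. Let $\nu$ be the measure on $K$ with $\nu(l_uJ)=p_u$, and let $\nu^-$ be the Bernoulli measure on $U^-$ with the same weights. The map $T(\omega,l_ix):=(\omega i,x)$ of $U^-\times K$ is a Bernoulli shift for $\bP:=\nu^-\times\nu$.

For $z=(\omega,x)$ and $k\ge0$, let $u=u(z,k)\in U^k$ and $x_k\in K$ be determined by $x=l_u(x_k)$. Thus $T^kz=(\omega u,x_k)$. Put
\begin{gather*}
\sigma_k(z):=|S_u(x_k)|,\qquad
G_z(\xi):=\frac{F_\omega(\xi)-F_\omega(x)}{A_\omega(x)}\quad(\xi\in K),\\
m(z,r):=\nu\{|G_z|\le r\}>0 .
\end{gather*}
Then $\sigma_{j+k}(z)=\sigma_j(z)\sigma_k(T^jz)$. By \eqref{coc} and \eqref{cocA},
\begin{equation}\label{scale}
G_z\circ l_u=S_u(x_k)\,G_{T^kz},
\end{equation}
and therefore
\begin{equation}\label{mass}
\nu\big(l_uJ\cap\{|G_z|\le r\}\big)=p_u\,m\big(T^kz,r/\sigma_k(z)\big).
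\end{equation}
Since $f$ is uniformly continuous, we have, uniformly in $z$,
\begin{equation}\label{taylor}
G_z(\xi)=f(\xi)-f(x)+\theta_\omega(x)(\xi-x)+o(|\xi-x|).
\end{equation}
Disintegrate $\bP$ with respect to $z\mapsto(\omega,F_\omega(x))$. For almost every $z$ this gives the conditional measure $\kappa_z$ of $\nu$ on the level set of $F_\omega$ through $x$.

\smallskip\noindent\textbf{Step 1: The limit $\beta:=\lim_{r\to0}\log m(z,r)/\log r$ exists and is constant almost everywhere, and almost every $\kappa_z$ has no atoms.}
With $i=u(z,1)$, let
\[
g_r(z):=\log\frac{m(z,r)}{\nu(l_iJ\cap\{|G_z|\le r\})}\ge0 .
\]
For fixed $\omega$ and $i$, the quotient compares the images of $\nu$ and $\nu|_{l_iJ}$ under $F_\omega$ on an interval centred at $F_\omega(x)$. By the differentiation theorem for measures, $g_r(z)\to g(z):=-\log\kappa_z(l_iJ)$ almost everywhere as $r\to0$. By the Besicovitch covering theorem, $\bP\{\sup_rg_r>b\}\le Ce^{-b}$, so $\sup_rg_r$ is integrable. (See \cite[Chapter 2]{Mat} for both theorems.) By \eqref{mass}, the following sum telescopes:
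\begin{equation}\label{tel}
\sum_{j<k}g_{r/\sigma_j(z)}(T^jz)=\log\frac{m(z,r)}{p_u\,m(T^kz,r/\sigma_k(z))}.
\end{equation}

Maker's theorem \cite{Mak} states that if $T$ is ergodic, $g^{(n)}\to g$ almost everywhere, and $\sup_n|g^{(n)}|$ is integrable, then $\frac1k\sum_{j<k}g^{(k-j)}\circ T^j\to\int g\,d\bP$ almost everywhere. Let $R_0>0$ bound all $|G_z|$, so that $m(\cdot,R_0)=1$. Take $g^{(n)}(z):=g_{R_0\sigma_n(z)}(z)$, and put $r=R_0\sigma_k(z)$ in \eqref{tel}. We obtain
\[
\tfrac1k\log m(z,R_0\sigma_k(z))\to-h+\int g\,d\bP,\qquad h:=-\sum_i p_i\log p_i .
\]
Hence $\beta$ exists and equals $(h-\int g\,d\bP)/\chi$, where $\chi:=-\int\log\sigma_1\,d\bP$.

As $\beta$ is the almost sure local dimension of a measure on $\R$, we have $\beta\le1$. As $p_i<\lambda_i$, we have $h>\chi$. Thus $\int g\,d\bP>0$. Letting $r\to0$ in \eqref{tel}, we find that almost everywhere
\[
-\log\kappa_z(l_{u(z,k)}J)=\sum_{j<k}g(T^jz)\longrightarrow\infty\qquad(k\to\infty).
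\]
So $\kappa_z\{x\}=0$ almost everywhere. Given $\omega$ and $F_\omega(x)$, the point $x$ has law $\kappa_z$. It follows that almost every $\kappa_z$ has no atoms.

\smallskip\noindent\textbf{Step 2: $\beta=1$.}
Suppose that $\omega\mapsto\theta_\omega(x)$ were constant for one $x\in K$. By \eqref{coctheta} the same would hold at all points $l_ux$, and by continuity on all of $K$. This is excluded. By compactness, and because $\nu^-$ has full support, there are $\tau_0,c_0>0$ such that
\begin{equation}\label{angle}
\nu^-\{\tilde\omega:|\theta_{\tilde\omega}(x)-\theta_\omega(x)|\ge\tau_0\}\ge c_0\qquad\text{for all }(\omega,x).
\end{equation}

Write $\kappa(\psi):=\int\psi\,d\kappa$. The metric $W(\kappa,\tilde\kappa):=\sup_{\Lip\psi\le1}|\kappa(\psi)-\tilde\kappa(\psi)|$ induces the weak topology on the compact space of probability measures on $K$. Put
\[
\Delta(z,r):=\frac1{m(z,r)}\int_{\{|G_z|\le r\}}W(\kappa_{(\omega,\xi)},\kappa_z)\,d\nu(\xi).
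\]
The measure $\kappa_{(\omega,\xi)}$ depends on $\xi$ only through $F_\omega(\xi)$. Applying the differentiation theorem to its distances from a countable dense set of measures, we see that $\Delta(z,r)\to0$ as $r\to0$, almost everywhere. By the definition of conditional measures, for almost every $z$,
\begin{equation}\label{prod}
\Big|\int\psi\cdot\varphi(G_z)\,d\nu-\kappa_z(\psi)\int\varphi(G_z)\,d\nu\Big|\le\Lip(\psi)\,\|\varphi\|\,m(z,r)\Delta(z,r)
\end{equation}
whenever $\psi$ is Lipschitz and $\varphi$ is a bounded Borel function vanishing outside $[-r,r]$.

Fix $\eps>0$. By Egorov's theorem and inner regularity, there is a set $E$ with $\bP(E)>1-\eps$ on which \eqref{prod} holds, $\Delta(z,r)\to0$ uniformly, and $\kappa_z$ lies in a fixed compact set of measures without atoms. Let $L:=1+2\sup_{\omega,x}|\theta_\omega(x)|$, and fix $R$ so large that
\begin{equation}\label{R}
\od R<R-2L\qquad\text{and}\qquad R/(R-2L)<e^\eps .
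\end{equation}
For $v\in U^k$ define $r_k(\omega v,x):=a_v/|S_v(x)|$. This is a function on $U^-\times K$, with $r_0=1$ and $\ud\le r_{k+1}/r_k\le\od$. Call $k$ \emph{good} for $z$ if
\[
m(z,Rr_{k+1}(z))\le e^\eps\,\frac{r_{k+1}(z)}{r_k(z)}\;m(z,Rr_k(z)).
\]

\smallskip\noindent\emph{Claim. The following holds for all large $k$. If $z=(\omega,x)$ and $\tilde z=(\tilde\omega,x)$ satisfy $T^kz,T^k\tilde z\in E$ and $|\theta_{\tilde\omega}(x)-\theta_\omega(x)|\ge\tau_0$, then $k$ is good for $T^kz$.}

\smallskip
Suppose that there are counterexamples $z,\tilde z$, depending on $k$, along a sequence $k\to\infty$. With $u=u(z,k)$ put
\[
H:=a_u^{-1}G_z\circ l_u,\qquad\tilde H:=a_u^{-1}G_{\tilde z}\circ l_u .
\]
By \eqref{scale}, $H=\pm G_{T^kz}/r$ and $\tilde H=\pm G_{T^k\tilde z}/r$, where $r=r_k(T^kz)\le\od^{\,k}$. Let $\nu_k$ be $\nu$ conditioned on $\{|H|\le R\}$. Passing to a subsequence, we may assume that
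\begin{gather*}
\theta_{\tilde\omega}(x)-\theta_\omega(x)\to\tau\ne0,\qquad x_k\to x_\infty,\qquad (r_{k+1}/r_k)(T^kz)\to\delta\in[\ud,\od],\\
\kappa_{T^kz}\to\kappa,\qquad\kappa_{T^k\tilde z}\to\tilde\kappa,
\end{gather*}
and that the law of $H$ under $\nu_k$ converges to a probability measure $\eta$ on $[-R,R]$. The measure $\kappa$ has no atoms. Since $k$ is not good for $T^kz$,
\begin{equation}\label{heavy}
\eta[-\delta R,\delta R]\ge e^\eps\delta .
\end{equation}
By \eqref{prod} at $T^kz$, the law of $(\xi,H(\xi))$ under $\nu_k$ converges to $\kappa\times\eta$. By \eqref{taylor}, uniformly in $\xi\in K$,
\begin{equation}\label{shear}
\tilde H(\xi)=H(\xi)+\tau(\xi-x_\infty)+o(1).
\end{equation}
In particular $\{|\tilde H|\le R-L\}\subset\{|H|\le R\}$ for large $k$.

Let $\psi$ be Lipschitz and let $\varphi\in C_c^\infty(-R+L,R-L)$. The last inclusion and \eqref{prod} at $T^k\tilde z$ show that
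\[
\int\psi\cdot\varphi(\tilde H)\,d\nu_k-\tilde\kappa(\psi)\int\varphi(\tilde H)\,d\nu_k\longrightarrow0 .
\]
By \eqref{shear}, the limit of this relation is
\begin{equation}\label{two}
\kappa(\psi\Phi_\varphi)=\tilde\kappa(\psi)\,\kappa(\Phi_\varphi),\qquad
\Phi_\varphi(\xi):=\int\varphi\big(y+\tau(\xi-x_\infty)\big)\,d\eta(y).
\end{equation}
Thus all the measures $\Phi_\varphi\kappa$ are multiples of $\tilde\kappa$.

By \eqref{R} we can choose a test function $\varphi_0\ge0$ of this kind that equals $1$ on $[-\od R-L,\od R+L]$. By \eqref{heavy}, $\Phi_{\varphi_0}>0$ on $J$. It now follows from \eqref{two} that, for each $\varphi$, the smooth function $\Phi_\varphi/\Phi_{\varphi_0}$ is constant on the support of $\kappa$. Fix a point $\xi_0$ of this support. It is not isolated in the support, so the derivative of the quotient vanishes at $\xi_0$. With $y_0:=\tau(\xi_0-x_\infty)$ and $c:=\Phi_{\varphi_0}'(\xi_0)/\Phi_{\varphi_0}(\xi_0)$, this says that
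\[
\tau\int\varphi'(y+y_0)\,d\eta(y)=c\int\varphi(y+y_0)\,d\eta(y)\qquad\text{for all }\varphi .
\]
As $|y_0|\le L$, we have $-\tau\eta'=c\eta$ in the sense of distributions on $(-R+2L,R-2L)$. On this interval, therefore, $\eta$ has a density proportional to $e^{-cy/\tau}$. This density is convex, so $\eta[-b,b]/b$ is nondecreasing for $0<b<R-2L$. Hence
\[
\eta[-\delta R,\delta R]\le\frac{\delta R}{R-2L}<e^\eps\delta .
\]
This contradicts \eqref{heavy} and proves the claim.

\smallskip
By the invariance of $\bP$ and Markov's inequality, the points $x$ for which $\nu^-\{\tilde\omega:T^k(\tilde\omega,x)\notin E\}\ge c_0$ have $\nu$-measure at most $\eps/c_0$. For every other $x$ and every $\omega$, \eqref{angle} provides $\tilde\omega$ with $T^k(\tilde\omega,x)\in E$ and $|\theta_{\tilde\omega}(x)-\theta_\omega(x)|\ge\tau_0$. By the claim and invariance, for large $k$,
\[
\bP\{z:k\text{ is not good for }z\}\le\eps_1:=\eps+\eps/c_0 .
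\]
By Fatou's lemma there is a point $z$ at which the limit in Step 1 equals $\beta$ and for which, for infinitely many $n$, at most $2\eps_1n$ of the indices $k<n$ are not good. At an index that is not good, we use only that $m(z,\cdot)$ is nondecreasing. For these $n$ we get
\[
m(z,Rr_n(z))\le e^{\eps n}\,\ud^{-2\eps_1n}\,r_n(z).
\]
Since $r_n\le\od^{\,n}$, it follows that $\beta\ge1-(\eps+2\eps_1|\log\ud|)/|\log\od|$. The constant $c_0$ does not depend on $\eps$, so $\beta=1$.

\smallskip\noindent\textbf{Step 3: The measure on the graph.}
Let $\mu$ be the image of $\nu$ under $x\mapsto(x,f(x))$, and fix $\eps\in(0,1)$. By Step 2, for some $C$ the set
\[
E':=\{z:m(z,r)\le Cr^{1-\eps}\text{ for all }r>0\}
\]
has positive measure. By the ergodic theorem, for almost every $z$ the successive times $k_j$ with $T^{k_j}z\in E'$ satisfy $k_{j+1}/k_j\to1$.

Let $d$ be the smallest gap between the intervals $l_iJ$, and let $k=k_j$ and $u=u(z,k)$. Let $\mathcal B$ be the open ball of radius $da_u$ about $(x,f(x))$. If $\xi\in K$ and $(\xi,f(\xi))\in\mathcal B$, then $\xi\in l_uJ$, and $|G_z(\xi)|\le Ca_u$ by \eqref{taylor}. Using \eqref{mass} and $p_u\le\sigma_k(z)a_u^{t-1}$, we obtain
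\[
\mu(\mathcal B)\le Cp_u\big(a_u/\sigma_k(z)\big)^{1-\eps}\le Ca_u^{t-\eps}.
\]
Because $k_{j+1}/k_j\to1$, the lower local dimension of $\mu$ is at least $t-\eps$ almost everywhere. By the mass distribution principle, $\dim_H\Gamma\ge t-\eps$.
\end{proof}

\section{Hausdorff dimension for smooth coefficients}

In this section the coefficients are of class $C^2$ and satisfy (Z). Let $\Lambda\subset I$ be the set of points that have an address made of active letters. If $D>1$ then at least two letters are active, so $\Lambda$ is a nonempty perfect set.

Call $\pi(x,y)=A(x)y+B(x)$ \textbf{admissible} if $A,B\in C^2(I)$ and $A$ is the product of a positive function and $S_v$, for some active word $v$. In particular, $A$ has finitely many zeros. We also require $A$ and $B$ to be analytic if the coefficients are analytic, and entire if the coefficients are polynomials. Write
\[
\pi\circ w_n=A_ny+B_n,\qquad A_n=(A\circ l_n)S_n,\quad B_n=(A\circ l_n)q_n+B\circ l_n .
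\]
The Jacobian determinant of $(\pi,\pi\circ w_n)$ is $\alpha_n(x)y+\beta_n(x)$, where
\[
\alpha_n:=A'A_n-AA_n',\qquad\beta_n:=B'A_n-AB_n' .
\]
The next lemma carries information from subsystems back to the whole IFS, across the zeros of the $S_n$.

\begin{lemma}\label{lem:rigid}
Suppose that $D>1$.
\begin{itemize}
\item[(i)] If $f$ has bounded variation, there is an admissible $\pi$ with $Af+B=0$ on $I$.
\item[(ii)] If $\dim_H\Gamma<D$, there is an admissible $\pi$ with $\alpha_nf+\beta_n=0$ on $\Lambda$ for every active $n$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $t\in(1,D)$, with $t>\dim_H\Gamma$ in case (ii). Lemma \ref{lem:horse}, applied to the language of all words, gives a regular subsystem $(J,U)$. Fix a word $v\in U$. It is active and $I_v\subset J$. By Lemma \ref{lem:proj}, $\pi_\omega\circ w_v$ is admissible for every $\omega\in U^-$.

(i) The $M^k$ intervals $l_uJ$, $u\in U^k$, are disjoint. On one of them the oscillation of $f$ is at most $M^{-k}\Var(f,I)$. For this $u$ and all $x\in J$,
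\[
|\pi_u(x,f(x))|=\frac{|f(l_ux)-f(l_u\bar x)|}{|S_u(\bar x)|}\le\frac{\Var(f,I)}{(M\lambda)^k}.
\]
Let $k\to\infty$. By Lemma \ref{lem:proj} and the compactness of $U^-$, some $F_\omega$ vanishes on $J$. Then $\pi:=\pi_\omega\circ w_v$ vanishes on $\Gamma$.

(ii) Put $U_0:=U\setminus\{v\}$, fix $\omega\in U_0^-$, and let $\pi:=\pi_\omega\circ w_v$. Let $n$ be an active letter, and let $e$ be an active word with $I_e\cap I_{ne}=\emptyset$.

The attractor of $(J,U_0)$ is infinite, so it contains a point at which neither $S_{ve}$ nor $S_{vne}$ vanishes. Let $u\in U_0^k$ be such that $l_uJ$ contains this point. For large $k$, both $|S_{veu}|$ and $|S_{vneu}|$ are at least $c\lambda^k>a^k$ on $J$. The intervals $I_{ve}$ and $I_{vne}$ are disjoint subsets of $I_v$. Hence $J$ and
\[
U_1:=U_0\cup\{veu,\ vneu\}
\]
form a regular subsystem, in which $\omega$ defines the same function $\pi_\omega$ as before. By Lemma \ref{lem:horse}(iii) and Theorem \ref{thm:core}, this subsystem is degenerate.

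At a point $(x,f(x))$ over its attractor, the gradients of $\pi_{\omega veu}$ and $\pi_{\omega vneu}$ are therefore parallel. By \eqref{coc}, so are the gradients of $\pi\circ w_{eu}$ and $\pi\circ w_n\circ w_{eu}$. The derivative of $w_{eu}$ is invertible there, since $S_{eu}(x)\ne0$. Thus $\alpha_nf+\beta_n$ vanishes at $l_{eu}(x)\in I_e$.

Every point of $\Lambda$ other than the fixed point of $l_n$ lies in arbitrarily short intervals $I_e$ of this kind. Since $\Lambda$ is perfect, the assertion follows by continuity.
\end{proof}

\begin{theorem}\label{thm:smooth}
Suppose that the coefficients are of class $C^2$ and that every $S_n$ has finitely many zeros.
\begin{itemize}
\item[(i)] Either $\dim_H\Gamma=\dim_B\Gamma$, or there is an admissible $\pi$ such that, over each interval free of zeros of $A$, we have $\pi\circ w_n=c_n\pi+d_n$ for all $n$, with constants $c_n,d_n$.
\item[(ii)] Suppose further that the coefficients are analytic, and that all $S_n\ge0$ or all $S_n\le0$. Then either $f$ is analytic or $\dim_H\Gamma=\dim_B\Gamma=D$.
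\end{itemize}
\end{theorem}

\begin{proof}
(i) Suppose that $\dim_H\Gamma<\dim_B\Gamma$. Then $f$ is not of bounded variation. By Theorem \ref{thm:box}, $\dim_B\Gamma=D$ and $f$ has infinite variation on every interval. Take $\pi$ from Lemma \ref{lem:rigid}(ii), where now $\Lambda=I$. If $\alpha_n$ were nonzero at some point, $f=-\beta_n/\alpha_n$ would be $C^1$ near that point. So $\alpha_n\equiv0$, and then $\beta_n\equiv0$. Where $A\ne0$, these identities say that $A_n/A$ is a constant $c_n$ and that $B_n'=c_nB'$.

(ii) We may assume that $D>1$. If $f$ has bounded variation, then $f=-B/A$ by Lemma \ref{lem:rigid}(i). Being bounded, $f$ is then analytic.

Otherwise $\dim_B\Gamma=D$, and $f$ has infinite variation on every interval. Suppose that $\dim_H\Gamma<D$. By analyticity, the identities in (i) hold over all of $I$ with the same constants. Since $A$ does not change sign, the $c_n$ all have the same sign. The function $F:=Af+B$ satisfies $F\circ l_n=c_nF+d_n$, so its increment over $I_{n_1\cdots n_k}$ is $c_{n_1}\cdots c_{n_k}(F(1)-F(0))$. If $F(1)=F(0)$, then $F$ is constant. If not, then $\sum_nc_n=1$, so all $c_n$ are positive and $F$ is monotone. In both cases $f=(F-B)/A$ has finite variation on some interval, which is a contradiction.
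\end{proof}

The second alternative in (i) says that the maps are piecewise affine and diagonal in the coordinates $(x,\pi)$, like the maps of a Bedford--McMullen carpet. For polynomial coefficients, the next lemma makes all exceptions explicit.

\begin{lemma}\label{lem:mero}
Let $g$ be meromorphic on $\C$. Suppose that $g\circ l_n=P_ng+Q_n$ for two different letters $n$, where $P_n\not\equiv0$ and $Q_n$ are polynomials. Then $g$ is a polynomial.
\end{lemma}

\begin{proof}
Call the two letters $n$ and $m$. For large $R$, choose $j=O(\log R)$ such that the iterate $l_n^j$ maps $\{|\zeta|\le R\}$ into $\{|\zeta|\le2\}$. If $\zeta$ is a pole of $g$, then either $l_n^j(\zeta)$ is a pole, or $\zeta$ is a zero of $\prod_{i<j}P_n\circ l_n^i$. So $g$ has $O(\log R)$ poles in $\{|\zeta|\le R\}$.

On the other hand, the set of poles is mapped into itself by $l_n^{-1}$ and $l_m^{-1}$. The $2^k$ maps $l_u$, $u\in\{nm,mn\}^k$, are distinct and have the same slope. If $\zeta$ were a pole, the points $l_u^{-1}(\zeta)$ would be $2^k$ distinct poles of modulus at most $(|\zeta|+1)(a_na_m)^{-k}$. This would give $2^k=O(k)$. Hence $g$ is entire.

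Let $\mathfrak m(R):=\max_{|\zeta|=R}|g(\zeta)|$. From $g=(g\circ l_n-Q_n)/P_n$ we get $\mathfrak m(R)\le C\,\mathfrak m(a_nR+1)+CR^d$ for some $d$ and all large $R$. By iteration $\mathfrak m$ grows at most polynomially, and Liouville's theorem applies.
\end{proof}

\begin{theorem}\label{thm:poly}
Suppose that the coefficients are polynomials. Some of the $S_n$ may vanish identically.
\begin{itemize}
\item[(i)] If $f$ is not a polynomial, then $\dim_B\Gamma=D$.
\item[(ii)] If there is a polynomial $g$ with
\begin{equation}\label{curve}
g\circ l_n=S_ng+q_n\qquad\text{for all active }n,
\end{equation}
then $\dim_H\Gamma=1$.
\item[(iii)] If there is no such polynomial and some $S_n$ is not constant, then $\dim_H\Gamma=\dim_B\Gamma=D$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:box}, both dimensions lie in $[1,D]$. So in (i) and (iii) we may assume that $D>1$, and then at least two letters are active.

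(i) If $\dim_B\Gamma<D$, then $f$ has bounded variation by Theorem \ref{thm:box}. By Lemma \ref{lem:rigid}(i), $f$ extends meromorphically to $\C$. The extension satisfies the same functional equations, so it is a polynomial by Lemma \ref{lem:mero}.

(ii) For active $u$ we have $(f-g)\circ l_u=S_u\,(f-g)$, and $\|S_u\|\le s^{|u|}$. Hence $f=g$ on $\Lambda$. Every point outside $\Lambda$ lies in some $I_u$ with $S_u\equiv0$, and there $f=q_u\circ l_u^{-1}$. Thus $\Gamma$ is covered by countably many graphs of polynomials.

(iii) Suppose that $\dim_H\Gamma<D$, and take $\pi$ from Lemma \ref{lem:rigid}(ii). The functions $\alpha_n$ and $\beta_n$ are entire.

\smallskip\noindent\textbf{Case I: $\alpha_m\not\equiv0$ for some active $m$.}
The meromorphic function $g:=-\beta_m/\alpha_m$ agrees with $f$ at all but finitely many points of $\Lambda$. Since $l_n(\Lambda)\subset\Lambda$ for active $n$, the identity theorem gives \eqref{curve}. By Lemma \ref{lem:mero}, $g$ is a polynomial, contrary to the hypothesis.

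\smallskip\noindent\textbf{Case II: $\alpha_n\equiv0$ for all active $n$.}
Then $(A\circ l_n)S_n=c_nA$ with constants $c_n\ne0$. So $g:=1/A$ satisfies $g\circ l_n=(S_n/c_n)g$. By Lemma \ref{lem:mero}, $g$ is a nonzero polynomial. Comparing degrees shows that every $S_n$ is constant, again contrary to the hypothesis.
\end{proof}

\section{Dimensions of bilinear interpolants}

Let data $(X_j,Y_j)$ and scaling factors $s_j\in(-1,1)$, $j=0,\dots,N$, be given. Rescale the interval, and subtract from the data and the interpolant the affine function through the first and last data points. This changes neither dimension, so we may assume that
\[
X_0=0,\qquad X_N=1,\qquad Y_0=Y_N=0 .
\]
The \textbf{bilinear fractal interpolant} of \cite{BM} is then the fractal interpolant with coefficients
\begin{equation}\label{bil}
S_n(x)=(1-x)s_{n-1}+xs_n,\qquad q_n(x)=(1-x)Y_{n-1}+xY_n .
\end{equation}
The letter $n$ is active exactly when $(s_{n-1},s_n)\ne(0,0)$. The data are collinear exactly when all $Y_j=0$, and then $\Gamma$ is a line segment.

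\begin{theorem}\label{thm:bilinear}
Let $f$ be a bilinear fractal interpolant with arbitrary knots, arbitrary scaling factors $s_j\in(-1,1)$, and non-collinear data, normalized as above. Let $\rho(t)$ be the spectral radius on $C(I)$ of
\[
\cL_t\varphi(x)=\sum_{n=1}^N(X_n-X_{n-1})^{t-1}\,\big|(1-x)s_{n-1}+xs_n\big|\,\varphi(l_n(x)).
\]
Let $D=1$ if $\rho(1)\le1$, and otherwise let $D$ be the unique solution of $\rho(D)=1$. Then
\[
\dim_B\Gamma=D .
\]
If there is a real number $c$ such that
\begin{equation}\label{exc}
Y_{n-1}=c(1-s_{n-1})\ \text{ and }\ Y_n=c(1-s_n)\quad\text{whenever }(s_{n-1},s_n)\ne(0,0),
\end{equation}
then $\dim_H\Gamma=1$. In all other cases, and in particular whenever no two consecutive $s_j$ vanish,
\[
\dim_H\Gamma=\dim_B\Gamma=D .
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop:D}, $D$ is the critical exponent used above. By \eqref{bil}, condition \eqref{exc} says that the constant $g=c$ solves \eqref{curve}. In that case $\dim_H\Gamma=1$ by Theorem \ref{thm:poly}(ii). If no two consecutive $s_j$ vanish, then \eqref{exc} and $Y_0=0$ force $c=0$, and hence $Y_j=0$ for all $j$. So \eqref{exc} then fails for non-collinear data. If $D=1$, both dimensions equal $1$. Assume from now on that $D>1$.

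\smallskip\noindent\textbf{Case I: The $s_j$ are not all equal.}
Some $S_n$ has degree one. If a polynomial $g$ of degree $d\ge1$ solved \eqref{curve}, then for this $n$ the two sides would have degrees $d$ and $d+1$. So every polynomial solution of \eqref{curve} is constant. In particular $f$ is not a polynomial, and \eqref{curve} has a polynomial solution only if \eqref{exc} holds. Parts (i) and (iii) of Theorem \ref{thm:poly} give the assertions.

\smallskip\noindent\textbf{Case II: All $s_j$ are equal.}
Here $N|s_0|=\rho(1)>1$. If $f$ were a polynomial, it would have degree $d\ge2$, as the data are not collinear. Comparing leading coefficients would give $a_n^d=s_0$ for all $n$, and so $N|s_0|=\sum_na_n^d<1$. Thus $f$ is not a polynomial, and $\dim_B\Gamma=D>1$ by Theorem \ref{thm:poly}(i). Hence $f$ is not analytic, and Theorem \ref{thm:smooth}(ii) gives $\dim_H\Gamma=D$.
\end{proof}

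\begin{remark}
Suppose that the knots are equally spaced, all $s_j\ge0$, and $s_0=s_N$. Then $\cL_11$ is the constant $\gamma:=\sum_n(s_{n-1}+s_n)/2$, so $\rho(1)=\gamma$. For $\gamma>1$ we recover the formula $\dim_B\Gamma=1+\log\gamma/\log N$ of \cite{BM}. The same number is the Hausdorff dimension unless \eqref{exc} holds.

In general, $\rho(t)$ lies between the minimum and the maximum of $\cL_t\varphi/\varphi$ for every positive $\varphi\in C(I)$. This gives explicit bounds for $D$.
\end{remark}

\begin{example}
Without the condition $s_0=s_N$, the formula in terms of $\gamma$ fails. Take knots $0,\frac12,1$, non-collinear data, and scaling factors $(0,b/2,b)$ with $\frac89<b<1$. Then $\gamma=b<1$. But for $\varphi(x)=(1+x)^2$,
\[
\cL_1\varphi(x)=\tfrac b8\,(2x^3+11x^2+19x+9)\ge\tfrac{9b}8\,\varphi(x).
\]
Hence $\dim_H\Gamma=\dim_B\Gamma\ge1+\log_2(9b/8)>1$.
\end{example}

\begin{example}
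The exceptional case occurs under the hypotheses of \cite{BM}. Take $N=5$, equally spaced knots, and
\[
(s_j)=\big(0,0,\tfrac34,\tfrac34,0,0\big),\qquad(Y_j)=\big(0,\tfrac12,\tfrac18,\tfrac18,\tfrac12,0\big).
\]
Then $\gamma=\frac32$, and \eqref{exc} holds with $c=\frac12$. So $\dim_B\Gamma=1+\log\frac32/\log5$, whereas $\dim_H\Gamma=1$.
\end{example}

\begin{remark}
Outside the bilinear class, two questions are not addressed here. One is the Hausdorff dimension for coefficients that are merely Lipschitz or of bounded variation. The other is its value in the second alternative of Theorem \ref{thm:smooth}(i).
\end{remark}

\end{document}
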